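# Uniqueness and non-uniqueness for the semi-geostrophic equations with atomic data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weak solutions of the incompressible semi-geostrophic equations in geostrophic coordinates on a bounded convex domain. If the initial measure is finitely supported, the atoms never collide, and the solution is unique and Lipschitz stable among all measure-valued solutions. This removes the well-preparedness hypothesis of Bourne, Egan, Pelloni and Wilkinson. For countably many atoms, uniqueness fails: every convex domain with a vertical plane of symmetry has a stationary atomic measure from which a continuum of energy-conserving solutions starts.

## 1. Introduction

Let $\Omega\subset B(0,R)\subset\mathbb R^3$ be open and convex, with volume $|\Omega|=1$, and let $J(a_1,a_2,a_3)=(-a_2,a_1,0)$. For a compactly supported probability measure $\mu$, let $\nabla P_\mu$ be the Brenier map from Lebesgue measure on $\Omega$ to $\mu$. With $X$ uniform on $\Omega$, put
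$$b_\mu(z)=\mathbb E[X\mid \nabla P_\mu(X)=z].$$
The semi-geostrophic equations in geostrophic coordinates are
$$\partial_t\alpha_t+\operatorname{div}\big(\alpha_t\,J(z-b_{\alpha_t}(z))\big)=0. \tag{SG}$$

A *solution* is a $W_2$-continuous curve of compactly supported probability measures satisfying (SG) in distributions. These are the weak measure solutions of Loeper [13] and the geostrophic solutions of [5].

For $\nu=\sum_{i=1}^Nm_i\delta_{z_i}$, with $m_i>0$ and distinct seeds $z_i$, the point $b_i(\mathbf z):=b_\nu(z_i)$ is the centroid of the $i$-th Laguerre cell. For such measures (SG) becomes
$$\dot z_i=J(z_i-b_i(\mathbf z)). \tag{ODE}$$

### Previous results

Global solutions were constructed by Benamou and Brenier [4] for $L^p$ densities, and by Loeper [13] for measures. Feldman and Tudorascu [10, Proposition 4.14] showed that discrete data admit a discrete solution with Lipschitz trajectories, without uniqueness.

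Bourne, Egan, Pelloni and Wilkinson [5] proved two theorems.

1. If the seeds lie in distinct horizontal planes (*well-prepared* data), there is a global $C^2$ discrete solution, unique among such solutions.
2. Every compactly supported datum admits a solution that is a subsequential limit of these discrete solutions.

Well-preparedness excludes collisions because heights are conserved. It fails for every datum of the planar equation with at least two atoms. Also, the uniqueness statement does not exclude solutions in which an atom splits or spreads. A compressible analogue is given in [6].

Otherwise, uniqueness is known locally in time for Hölder periodic densities bounded below [13], in weak–strong form under uniform convexity [11], and for the entropically regularised equation [7]. Uniqueness of solutions of (SG) is stated as open in [5]. To my knowledge it has remained open.

### New results

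**Theorem A.** *Let $\nu_0$ be any finitely supported probability measure.*

1. *The seeds never collide. Thus (ODE) has a $C^2$ solution for all $t\in\mathbb R$, defining a solution $\nu_t$ of (SG).*
2. *For every $T>0$ there is $C=C(\Omega,\nu_0,T)$ such that every solution $\alpha$ on $[0,T]$, discrete or not, satisfies*
$$\sup_{0\le t\le T}W_1(\alpha_t,\nu_t)\le C\,W_1(\alpha_0,\nu_0).$$

*In particular, $\nu_t$ is the only solution with datum $\nu_0$.*

**Theorem B.** *Suppose that $\Omega$ has a vertical plane of symmetry, as do balls, upright boxes and upright circular cylinders. There is a stationary solution $\mu_*=\sum_{k\ge0}m_k\delta_{z_k}$, whose atoms lie on a horizontal segment and converge to one point, and a solution*
$$\alpha_t=\sum_{k\ge0}m_k\delta_{z_k(t)},\qquad t\ge0,$$
*such that $\alpha_0=\mu_*$ and $\alpha_{t_n}\ne\mu_*$ along a sequence $t_n\downarrow0$. Consequently, a continuum of solutions have datum $\mu_*$. All are locally Lipschitz in time and conserve energy.*

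So the uniqueness problem for measure-valued solutions has a negative answer, and "finitely" cannot be replaced by "countably" in Theorem A. The two theorems also show that the passage to a subsequence in [5] is unnecessary for generic data, but necessary for some.

**Corollary C.**

1. *For every compact $\mathcal K\subset\mathbb R^3$, the data whose solution is unique on every $[0,T]$ form a dense $G_\delta$ subset of $\mathcal P(\mathcal K)$. If discrete data with uniformly bounded supports converge to such a datum, the whole sequence of discrete solutions converges locally uniformly in time.*
2. *There are well-prepared data converging to $\mu_*$ whose discrete solutions do not converge on any interval $[0,T]$.*

For a cylinder $\Omega=\Omega'\times(0,1)$, solutions carried by a horizontal plane are exactly the solutions of the planar equation on $\Omega'$. Both theorems therefore hold in two dimensions. In a cylinder, the product of a planar solution with a fixed compactly supported probability measure in $z_3$ is again a solution, since the Brenier map is a product. Thus Theorem B also gives atomless data without uniqueness. The paper does not settle uniqueness for absolutely continuous data.

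The scheme of Theorem B is to pass an instability through infinitely many scales in summable time. It was used for the planar Euler equation by Choi [8], Hou, Qin, Song and Zhang [12], and Coiculescu [9]. Here both the instability and its transfer come from the geometry of thin Laguerre cells. The use of energy to keep an atom concentrated in Theorem A is analogous to Turkington's treatment of vortices [14]. The category argument in Corollary C goes back to Orlicz.

## 2. Preliminaries

**(P1)** The Laguerre cells of $\sum m_i\delta_{z_i}$ have the form
$$C_i=\{x\in\Omega:\ell_i(x)=\max_j\ell_j(x)\},\qquad \ell_i(x)=z_i\cdot x+\text{const},\qquad |C_i|=m_i.$$
For fixed masses, the centroids are $C^1$ functions of the distinct seeds, and collision-free solutions of (ODE) solve (SG) [5, Section 4]. We ignore null sets when comparing cells.

**(P2)** If $(C_i)$ and $(Q_i)$ are Laguerre partitions with the same $N$ seeds but different constants, then by Bansil and Kitagawa [3],
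$$\sum_i|C_i\triangle Q_i|\le4N\sum_i\big||C_i|-|Q_i|\big|.$$

**(P3)** By the superposition principle [2, Theorem 8.2.1], every solution $\alpha_t$ is the law of a process $Z_t$ with absolutely continuous paths and
$$\dot Z_t=J(Z_t-b_{\alpha_t}(Z_t)).$$
Hence $|Z_t|\le|Z_0|+R|t|$, and solutions with data in a fixed ball are equi-Lipschitz on bounded time intervals. By Arzelà–Ascoli and the $L^2$-continuity of $\mu\mapsto\nabla P_\mu$, every sequence of them has a subsequence converging locally uniformly to a solution. See [13] or [5, Section 5].

**(P4)** Put $H(\mu)=\max\mathbb E[X\cdot Z]$, over couplings with $X$ uniform on $\Omega$ and $Z\sim\mu$. This functional is $R$-Lipschitz for $W_1$. Along every solution,
$$H(\alpha_t)-\tfrac12\mathbb E|Z_t|^2\quad\text{is constant}$$
(compare [1]). Indeed,
$$H(\alpha_s)\ge H(\alpha_t)+\mathbb E[b_{\alpha_t}(Z_t)\cdot(Z_s-Z_t)],$$
with equality at $s=t$. So for almost every $t$,
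$$\tfrac d{dt}H(\alpha_t)=\mathbb E[b_{\alpha_t}(Z_t)\cdot JZ_t]=\tfrac d{dt}\tfrac12\mathbb E|Z_t|^2.$$
The third component of $Z_t$ is constant, so every solution also conserves the geostrophic energy of [5].

## 3. Proof of Theorem A

Fix $\nu=\sum_{i=1}^Nm_i\delta_{z_i}$, with cells $C_i$ and centroids $b_i$. In the next two lemmas, constants depend only on $\Omega$, the masses, an upper bound for $\max|z_i|$, and a lower bound for $\sigma=\min_{i\ne j}|z_i-z_j|$. Each cell is a convex subset of $B(0,R)$ of volume $m_i$, so it contains a ball $B(a_i,4\rho)$ with $\rho\ge c$.

Let $X$ be uniform on $\Omega$, and let $Z=\nabla P(X)$ with $P$ convex and Lipschitz. Let $I$ be any random index with $\mathbb P(I=i)=m_i$.

**Lemma 1.** *With $d=\mathbb E|Z-z_I|$, we have $\mathbb P(X\notin C_I)\le Cd$.*

*Proof.* We may assume that $N\ge2$ and that $d$ is small.

*Step 1: a square-root bound.* Given $I=i$, let $X_0$ be uniform on $C_i$. Optimality of $(X,Z)$ gives $\mathbb E[(X_0-X)\cdot Z]\le0$. Since $X$ and $X_0$ have the same law,
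$$\mathbb E[\max_j\ell_j(X)-\ell_I(X)]=\mathbb E[(X_0-X)\cdot z_I]\le2Rd.$$
The set where two of the $\ell_j$ differ by at most $\sqrt d$ has volume at most $C\sqrt d$. Markov's inequality gives $\mathbb P(X\notin C_I)\le C\sqrt d$, and therefore
$$\int_{C_i}|\nabla P-z_i|\le C\sqrt d.$$

*Step 2: a linear bound inside the cells.* Put $e(x)=\min_j|\nabla P(x)-z_j|$, so that $\int_\Omega e\le d$. Convex functions satisfy
$$\operatorname*{ess\,sup}_{B(a,s)}|\nabla f|\le Cs^{-3}\int_{B(a,2s)}|\nabla f|.$$
By Step 1, $|\nabla P-z_i|<\sigma/2$ on $B(a_i,2\rho)$, so $|\nabla P-z_i|=e$ there. Applying the inequality again gives $|\nabla P-z_i|\le Cd$ on $B(a_i,\rho)$.

Set $L_i(x)=P(a_i)+z_i\cdot(x-a_i)$ and $f_i=P-L_i$. By convexity,
$$f_i\ge-Cd\ \text{ on }\Omega,\qquad |f_i|\le Cd\ \text{ on }B(a_i,\rho). \tag{1}$$
For $j\ne i$, the affine function $L_j-L_i=f_i-f_j$ is thus at most $Cd$ on $B(a_i,\rho)$. Hence
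$$(L_j-L_i)(a_i)\le-\rho\sigma/2. \tag{2}$$
Monotonicity of $\nabla f_i$ gives $\nabla f_i(x)\cdot(x-x')\ge-Cd$ for $x'\in B(a_i,\rho)$. Optimising over $x'$ yields
$$\rho|\nabla f_i(x)|\le\nabla f_i(x)\cdot(x-a_i)+Cd. \tag{3}$$

*Step 3: comparison with a Laguerre partition.* Let $r=\rho\sigma/(8R)$ and
$$G_i=\{x\in\Omega:|\nabla f_i|\le r\},\qquad Q_i=\{x\in\Omega:L_i=\max_jL_j\}.$$
We claim that $|G_i\setminus Q_i|\le Cd$.

Consider a ray $a_i+s\omega$, $|\omega|=1$, on which $P$ is differentiable almost everywhere. Almost every $\omega$ gives such a ray. Let $s_0$ and $s_1$ be the suprema of those $s$ for which the point lies in $Q_i$ and in $G_i$, respectively. Note that $s_1\ge\rho$.

Suppose $s_1>s_0$. Some $L_j-L_i$ with $j\neq i$ vanishes at $s_0$, and by (2) its slope along the ray is at least $2r$. Since $f_i\ge L_j-L_i-Cd$, (1) gives
$$2r(s_1-s_0)\le Cd+\int_\rho^{s_1}|\nabla f_i(a_i+s\omega)|\,ds.$$
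On $(0,s_1)$, convexity gives $\nabla f_i\cdot\omega\le r$. By (3), $|\nabla f_i|\le\sigma/4+Cd<\sigma/2$ there. So the integrand equals $e$, and integration in polar coordinates proves the claim.

*Step 4: conclusion.* We have $\mathbb P(X\notin G_I)\le d/r$. Thus $\mathbb P(X\notin Q_I)\le Cd$, which implies $\big||Q_i|-m_i\big|\le Cd$. Now (P2) finishes the proof. ∎

**Lemma 2.** *With $\bar z_i=\mathbb E[Z\mid I=i]$, we have*
$$\mathbb E[(X-b_I)\cdot Z]\ge c\,\mathbb E|Z-\bar z_I|.$$

*Proof.* Put $V=Z-\bar z_I$ and $\omega=V/|V|$, with $\omega=0$ if $V=0$. Let $\tilde\omega=\omega-\mathbb E[\omega\mid I]$. Given $Z$ and $I=i$, let $X'$ have the probability density
$$\frac1{m_i}\Big(1+\frac{(x-b_i)\cdot\tilde\omega}{4R}\Big)\mathbf 1_{C_i}(x).$$
Then $X'$ is uniform on $\Omega$. The covariance matrix $\Sigma_i$ of the uniform measure on $C_i$ is at least $c\,\mathrm{Id}$. By optimality of $(X,Z)$,
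$$\mathbb E[(X-b_I)\cdot Z]\ge\mathbb E[(X'-b_I)\cdot Z]
=\frac{\mathbb E[\Sigma_I\tilde\omega\cdot Z]}{4R}
=\frac{\mathbb E[\Sigma_I\omega\cdot V]}{4R}\ge c\,\mathbb E|V|.\qquad∎$$

**Proposition 3.** *Let $\nu_t$ be a collision-free solution of (ODE) on a compact interval. There is $C$ such that every solution $\alpha$ on that interval satisfies, for all $t_0,t$ in it,*
$$W_1(\alpha_t,\nu_t)\le C\,W_1(\alpha_{t_0},\nu_{t_0}).$$

*Proof.* Take $Z_t$ from (P3). Enlarging the probability space, choose $I$ so that $(Z_{t_0},z_I(t_0))$ is $W_1$-optimal. Put $\Delta=Z_t-z_I(t)$ and
$$d=\mathbb E|\Delta|,\qquad \bar d=\sum_i\big|\mathbb E[\Delta\mathbf 1_{I=i}]\big|,\qquad k=\tfrac12\mathbb E|\Delta|^2.$$

For each fixed $t$, adjoin $X$ so that $(X,Z_t)$ is the optimal plan and $X$ is independent of $I$ given $Z_t$. Lemmas 1 and 2 apply with constants uniform in $t$. In particular,
$$\big|\mathbb E[(b_{\alpha_t}(Z_t)-b_i)\mathbf 1_{I=i}]\big|
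=\big|\mathbb E[X(\mathbf 1_{I=i}-\mathbf 1_{X\in C_i})]\big|\le Cd.$$
Since $\dot\Delta=J\Delta-J(b_{\alpha_t}(Z_t)-b_I)$, we obtain, almost everywhere,
$$\big|\tfrac{d}{dt}\bar d\,\big|\le Cd,\qquad |\dot k|\le2Rd. \tag{4}$$

The left side of Lemma 2 equals
$$D=H(\alpha_t)-H(\nu_t)-\mathbb E[b_I\cdot\Delta].$$
So $d\le\bar d+CD$, and also $D\le2Rd$. By (P4) for both solutions, the quantity
$$D-k-\mathbb E[(z_I-b_I)\cdot\Delta]$$
is constant. Its last term is bounded by $C\bar d$, and $\bar d\le d$. Together with (4), this gives
$$d(t)\le Cd(t_0)+C\Big|\int_{t_0}^td(s)\,ds\Big|.$$
Grönwall's lemma applies in both time directions, and $W_1(\alpha_t,\nu_t)\le d(t)$. ∎

*Proof of Theorem A.* By (P1), (ODE) has a maximal collision-free $C^2$ solution $\nu_t$. Suppose it ends at a finite time $t_*>0$. Velocities are bounded, so the seeds have limits at $t_*$, and two of these limits coincide. Thus $\nu_{t_*}$ has $N'<N$ atoms.

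Solve (ODE) backwards for these $N'$ atoms. This gives a collision-free solution $\nu'$ on some $[t_*-\varepsilon,t_*]$ with $\nu'_{t_*}=\nu_{t_*}$. Proposition 3, with reference solution $\nu'$ and $t_0=t_*$, gives $\nu_t=\nu'_t$ on this interval. This is impossible, since the numbers of atoms differ for $t<t_*$.

Negative times are treated in the same way. The second assertion is now Proposition 3. ∎

## 4. The cascade

### 4.1 The stationary state and its truncations

Translations and rotations about the vertical axis, applied to both $x$ and $z$, preserve (SG). We may therefore assume that $0\in\Omega$ and that $\Omega$ is invariant under $x_1\mapsto-x_1$.

Let $F_s=\{(x_1,x_3):(x_1,s,x_3)\in\Omega\}$ and $F=F_0$. Then $\int_Fx_1=0$, and convexity gives, for small $s$,
$$(1-C|s|)F\subset F_s\subset(1+C|s|)F. \tag{5}$$
Fix $r_0>0$ such that $F$ contains the disc of radius $3r_0$ about the origin.

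**Constants.** In this section $c$, $C$ and the constants in $O(\cdot)$ depend only on $\Omega$. We will choose a large $B$, then a large $A$, and finally a small $\eta$. Constants $C_A$ may also depend on $A$. No constant depends on $\eta$ or on the indices $n,N$ below. All statements are for sufficiently small $\eta$.

Put
$$h_k=\eta^k,\qquad \tau_k=\eta^{k-1/2},\qquad \Theta=\eta^{-1/10}.$$
Cut $\Omega$ into strips that approach the plane $x_2=0$ from alternate sides:
$$S_k=\Omega\cap\{h_{k+2}<(-1)^kx_2<h_k\},\qquad k\ge0,$$
where the upper bound is omitted for $k=0,1$. Let $m_k=|S_k|$. The centroid of $S_k$ has first coordinate $0$. Call its second coordinate $s_k$. For $k=0,1$ we have $m_k,|s_k|\ge c$. For $k\ge2$, (5) gives
$$m_k=|F|h_k(1+O(\eta)),\qquad (-1)^ks_k=h_k\big(\tfrac12+O(\eta)\big).$$

Define
$$\mu_*=\sum_{k\ge0}m_k\delta_{(0,s_k,0)}.$$
The map sending $S_k$ to $(0,s_k,0)$ is the gradient of a convex function of $x_2$. Each seed has the same horizontal coordinates as the centroid of its strip. Hence $\mu_*$ is stationary.

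For $N\ge10$, merge all strips of index greater than $N$ into one strip. In the truncated system we give it the index $N+1$, and redefine $m_{N+1}$ and $s_{N+1}$ accordingly. This yields a finitely supported stationary solution $\mu_*^N$.

We perturb $\mu_*^N$. Write the seeds as $z_k=(y_k,p_k,0)$ with $p_k=s_k+q_k$. Write the horizontal coordinates of the centroid of $C_k$ as $(\xi_k,s_k+\zeta_k)$. Then (ODE) reads
$$\dot y_k=\zeta_k-q_k,\qquad \dot q_k=y_k-\xi_k. \tag{6}$$
Introduce the rescaled variables
$$u_n(\theta)=(-1)^{n+1}\frac{y_n(\theta\tau_n)}{\tau_n^2},\qquad
v_n(\theta)=(-1)^n\frac{q_n(\theta\tau_n)}{\tau_n}.$$
Start from $u_N(0)=v_N(0)=1$, with $y_k(0)=q_k(0)=0$ for $k\ne N$. The seeds are distinct, so Theorem A gives a global discrete solution $\alpha^N$.

**Proposition 4.** *For $10\le n\le N$, the solution $\alpha^N$ satisfies*
$$u_n(\Theta)\ge\Theta,\qquad v_n(\Theta)\ge3. \tag{E$_n$}$$

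The mechanism is as follows. Seed $n$ sits at a saddle with growth rate comparable to $1/\tau_n$. When seed $n+1$ leaves its own saddle, its cell gathers at one end of the strip and dents cell $n$. This moves the centroid of cell $n$ by an amount of order $\eta$, with a known sign. All lighter atoms together contribute only $O(\eta^2)$, so seed $n$ leaves in turn.

### 4.2 Geometry at scale $n$

Fix $10\le n\le N$. If $n$ is even, rotate everything by $\pi$ about the vertical axis. In both cases $S_n$ and $S_{n-2}$ then lie in $\{x_2<0\}$, and $S_{n-1}$ lies in $\{x_2>0\}$. Write
$$h=h_n,\qquad \tau=\tau_n,\qquad t=\theta\tau,\qquad u=u_n=y_n/\tau^2,\qquad v=v_n=-q_n/\tau.$$
We consider only $0\le\theta\le\Theta$. Note that
$$\tau^2=hh_{n-1},\qquad h/\tau=\tau/h_{n-1}=\sqrt\eta,\qquad t/h_{n-1}\le\eta^{2/5}.$$

Since $|\dot q_k|\le C$, we have $|q_k|\le C(\tau+t)\le C\eta^{2/5}h_{n-1}$ for all $k$. So, for $k\le n-1$, the values $p_k,p_{k-2},p_{k-4},\dots$ remain on one side of all the other $p_j$, at distance at least $ch_k$. Also
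$$p_{n-1}-p_j=h_{n-1}\big(\tfrac12+O(\eta^{2/5})\big)\qquad(j\ge n). \tag{7}$$

When $p_i\ne p_j$, define the affine function $g_{ij}=g_{ji}$ by
$$\ell_i-\ell_j=(p_i-p_j)\big(x_2-g_{ij}(x_1)\big).$$
Its slope is $-(y_i-y_j)/(p_i-p_j)$. All functions of $x_1$ are considered on $[-R,R]$.

**Lemma 5.** *Let $G,G'$ be sets of indices with $p_i>p_j$ and $|g_{ij}'|\le\varepsilon$ for $i\in G$, $j\in G'$. Then*
$$\{\max_G\ell_i\ge\max_{G'}\ell_j\}=\{x_2\ge\phi(x_1)\}$$
*for an $\varepsilon$-Lipschitz function $\phi$. Suppose the volume of this set in $\Omega$ differs from $|\Omega\cap\{x_2\ge s\}|$ by at most $V$, where $|s|,V\le c$. Then $|\phi-s|\le C(\varepsilon+V)$.*

*Proof.* Take $\phi=\min_{i\in G}\max_{j\in G'}g_{ij}$. If $\phi>s+2R\varepsilon+2V/|F|$ somewhere, then $\phi>s+2V/|F|$ everywhere. By (5), the volumes then differ by more than $V$. The lower bound is symmetric. ∎

For $k\le n-1$, let $U_k=C_k\cup C_{k-2}\cup\cdots$. It has the same volume as $S_k\cup S_{k-2}\cup\cdots$, which is bounded in $\Omega$ by a plane $x_2=\pm h_{k+2}$. Put $Y=\max_k|y_k|$. Lemma 5 with $V=0$ shows that
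$$U_k\text{ is bounded by a graph within }CY/h_k\text{ of that plane.} \tag{8}$$

**Lemma 6.** *We have $Y\le C(1+\theta)^2\tau^2$. Consequently,*
$$C_k\subset\{|x_2|\le C(1+\theta)^2h\}\qquad(k\ge n), \tag{9}$$
*and the graphs bounding $U_{n-3}$ and $U_{n-4}$ are within $\eta h$ of their planes.*

*Proof.* Initially $Y\le\tau^2$. We argue as long as $Y\le\eta^{-1/2}\tau^2$.

For $k\le n-1$, (8) gives $|C_k\triangle S_k|\le CY/h_k$, and $|x_2|\le Cm_k$ on $C_k\cup S_k$. Hence $|\zeta_k|\le CY/h_{n-1}$.

For $k\ge n$, the cell $C_k$ lies between $U_{n-2}$ and $U_{n-1}$. So $|x_2|\le h+CY/h_{n-1}$ on it, and $|\zeta_k|\le2h+CY/h_{n-1}$.

By (6), $|\dot y_k|\le C(\tau+t+Y/h_{n-1})$ for all $k$. Since $t\le h_{n-1}$, Grönwall's lemma gives
$$Y\le C(\tau+t)^2\le C\eta^{-1/5}\tau^2.$$
This improves the assumed bound, which therefore holds throughout. The consequences follow from (8) and $C\Theta^2\eta^2\le\eta$. ∎

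Let $K^-,K,K^+$ be the subsets of $\Omega$ on which $\ell_{n-2},\ell_n,\ell_{n-1}$, respectively, is the largest of these three functions. By Lemma 5,
$$K^-=\Omega\cap\{x_2\le\phi^-\},\qquad
K=\Omega\cap\{g_{n,n-2}\le x_2\le g_{n,n-1}\},\qquad
K^+=\Omega\cap\{x_2\ge\phi^+\}.$$
Put $w=g_{n,n-1}-g_{n,n-2}$. Then $\phi^+-\phi^-=w_+$, and $\phi^+=g_{n,n-1}$ wherever $w\ge0$. Let $\gamma$ be the slope of $w$, and set
$$M(\theta)=\eta+\max_{[0,\theta]}|u|.$$
By Lemma 6, $M\le C\Theta^2$.

**Lemma 7.** *The set $K$ contains $C_n$ and is disjoint from the cells $C_k$ with $k<n$. In particular, $|K\setminus C_n|\le C\eta h$. Moreover,*
$$|\phi^+|+|\phi^-+h|\le ChM,\qquad |y_{n-1}|+|y_{n-2}|\le ChtM, \tag{10}$$
$$u'=v+O(\sqrt\eta\,M),\qquad v'=\xi_n-\tau^2u=O(M), \tag{11}$$
$$\gamma/h=\beta u+O(\theta\sqrt\eta\,M),\qquad \beta=\beta(\theta)\in[1,3]. \tag{12}$$

*Proof.* Put
$$\delta=\eta h+\frac{|y_{n-2}|+|y_{n-1}|+|y_n|}{h_{n-1}}\le C\Theta^2h.$$
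The functions $\phi^\pm$ are $C\delta$-Lipschitz. By (8), the cell $C_{n-1}\subset K^+$ contains a point with $x_2\le C\Theta^2h$. Hence $\phi^+\le C\Theta^2h<h_{n-1}/2$. So $K^+$ also contains $U_{n-3}$, and thus all of $U_{n-1}$. In the same way $K^-\supset U_{n-2}$. Clearly $K\supset C_n$.

These three inclusions have total volume excess $\sum_{k>n}m_k\le C\eta h$. Lemma 5 now gives
$$|\phi^+|+|\phi^-+h|\le C\delta.$$
Together with Lemma 6, this implies $|C_k\triangle S_k|\le C\delta$ for $k=n-2,n-1,n$. For these $k$ it follows that
$$|\xi_k|\le C\delta/h_k,\qquad |\zeta_k|\le C\delta. \tag{13}$$
For $\zeta_n$ in the case $\delta>h$, use instead that $C_n\subset\{|x_2|\le C\delta\}$.

Let $\delta^*=\max_{[0,t]}\delta$. Seeds $n-1$ and $n-2$ are initially unperturbed. For these two indices, (6) and (13) give
$$|y_k(t)|=\Big|\int_0^t\big(\cos(t-s)\zeta_k(s)+\sin(t-s)\xi_k(s)\big)\,ds\Big|\le Ct\delta^*.$$
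Therefore $\delta^*\le hM+C\eta^{2/5}\delta^*$, so $\delta^*\le2hM$. This proves (10), and (11) follows from (6) and (13). Finally,
$$\gamma=\frac{y_n-y_{n-1}}{p_{n-1}-p_n}+\frac{y_n-y_{n-2}}{p_n-p_{n-2}}.$$
Now (12) follows from (7), (10) and $p_n-p_{n-2}\ge ch_{n-2}$. ∎

By (5), within the slab $|x_2|\le h_{n-1}$, the domain $\Omega$ differs from the cylinder over $F$ by a set of volume $O(h_{n-1}^2)=O(\eta^2h)$. So, for a region $\{g^-(x_1)\le x_2\le g^+(x_1)\}$ inside this slab, and for $\psi=1$ or $\psi=x_1$,
$$\int_{\Omega\cap\{g^-\le x_2\le g^+\}}\psi=\int_F\psi\,(g^+-g^-)_++O(\eta^2h). \tag{14}$$
By (10), this applies to $K$.

### 4.3 Amplification

**Lemma 8.** *There is $B=B(\Omega)\ge1$ with the following property. If*
$$u>B\eta,\qquad \Theta v>\min(u,1),\qquad M<\Theta u \tag{15}$$
*at some $\theta_0\le\Theta/4$, then (E$_n$) holds.*

*Proof.* We first show that, when $\gamma>0$,
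$$\int_Fx_1w_+\ge c\min\Big(\gamma,\int_Fw_+\Big). \tag{16}$$
If $w(r_0)\le0$, then $w_+$ is supported in $\{x_1\ge r_0\}$, and (16) is clear. Otherwise, write the integral as $\int_Fx_1(w_+(x_1)-w_+(0))$. This integrand is nonnegative, and is at least $2r_0^2\gamma$ where $x_1>2r_0$. This proves (16).

Suppose (15) holds at a given time. By (12) and $\Theta^2\sqrt\eta=\eta^{3/10}$, we have $\gamma\ge hu/2$. Lemma 7 and (14) give
$$\int_Fw_+=m_n+O(\eta h),\qquad m_n\xi_n=\int_Fx_1w_++O(\eta h).$$
By (16), $\xi_n\ge c\min(u,1)-C\eta$. Also $\tau^2u\le\eta$, and
$$\sqrt\eta\,M\le C\eta^{3/10}\min(u,1)\le C\eta^{1/5}v.$$
For $B$ large enough, (11) therefore gives
$$v/2\le u'\le2v,\qquad v'\ge c\min(u,1). \tag{17}$$

The conditions (15) persist up to $\Theta$. The first and third persist because $u$ increases. At a first time when $\Theta v=\min(u,1)$, the left side would grow at rate at least $c\Theta\min(u,1)$, and the right side at rate at most $2\min(u,1)/\Theta$. So there is no such time.

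While $u\le1$, (17) gives $(u+v)'\ge c(u+v)$. Thus $u$ or $v$ reaches $1$ within time $C\log(1/\eta)$, and $u\ge1$ at most two time units later. Hence $u\ge1$ and $v'\ge c$ on $[\Theta/2,\Theta]$. We conclude that $v(\Theta)\ge c\Theta$ and $u(\Theta)\ge c\Theta^2$, which implies (E$_n$). ∎

### 4.4 Transfer to the next scale

**Lemma 9.** *There is $A=A(\Omega)$ such that, if $n<N$ and (E$_{n+1}$) holds, then (15) holds at $\theta_0=A$.*

*Proof.* Let $A\ge2$, to be fixed at the end, and consider $\theta\le A$. Since $u(0)=v(0)=0$, (11) and Grönwall's lemma give
$$M\le C_A\eta,\qquad |v|\le C_A\eta\theta,\qquad |u|\le C_A(\eta\theta^2+\eta^{3/2}\theta). \tag{18}$$
By (10),
$$w\ge h/2,\qquad |g_{n,n-1}|+|g_{n,n-1}'|\le C_A\eta h. \tag{19}$$
Put $t_1=\Theta\tau_{n+1}=\Theta\sqrt\eta\,h$. For $t_1\le t\le A\tau$ we have $\eta h\le\sqrt\eta\,t$. So (10) and (18) give
$$|y_n|+|y_{n-1}|\le C_A\sqrt\eta\,t^2,\qquad |q_n|\le C_A\eta t. \tag{20}$$
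Also $|q_{n+1}|\le\tau_{n+1}+Ct\le Ct$ on this interval.

We will prove that, on $[t_1,A\tau]$,
$$y_{n+1}\le-t^2/\Theta,\qquad q_{n+1}\ge3t/\Theta. \tag{21}$$
At $t=t_1$ this is exactly (E$_{n+1}$).

*Step 1: the position of cell $n+1$.* Suppose (21) holds at a given time in $[t_1,A\tau]$. By (20),
$$0<p_{n+1}-p_n\le C(h+t).$$
Consider the affine function $f=g_{n,n-1}-g_{n,n+1}$. Since $t^2/(h+t)$ increases with $t$ and $t_1\le h$, (19)–(21) give
$$-f'=\frac{y_n-y_{n+1}}{p_{n+1}-p_n}-g'_{n,n-1}
\ge\frac{ct^2}{\Theta(h+t)}-C_A\eta h\ge c\Theta\eta h.$$

Define the dent
$$D=K\cap\{\ell_{n+1}>\ell_n\}=K\cap\{x_2>g_{n,n+1}\}.$$
It is contained in $K\setminus C_n$. By (14) and Lemma 7,
$$\int_F\min(w,f_+)=|D|+O(\eta^2h)\le C\eta h. \tag{22}$$
If $f(-r_0)\ge0$, the integrand would be at least $c\Theta\eta h$ on $\{x_1<-2r_0\}$, contradicting (22). Therefore
$$\{f\ge0\}\subset\{x_1<-r_0\}.$$

The cell $C_{n+1}$ lies in $\{g_{n,n+1}\le x_2\le g_{n+1,n-1}\}$. The identity $\ell_{n-1}-\ell_n=(\ell_{n-1}-\ell_{n+1})+(\ell_{n+1}-\ell_n)$ and (7) give
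$$g_{n+1,n-1}-g_{n,n+1}=\kappa f,\qquad
\kappa=\frac{p_{n-1}-p_n}{p_{n-1}-p_{n+1}}\in[1,2]. \tag{23}$$
Hence $f\ge0$ on $C_{n+1}$, as well as on $D$, and so
$$D\cup C_{n+1}\subset\{x_1<-r_0\}. \tag{24}$$

*Step 2: persistence of (21).* By (6), (24) and Lemma 6,
$$\dot q_{n+1}\ge r_0-C\Theta^2\tau^2>3/\Theta.$$

Suppose in addition that $y_{n+1}=-t^2/\Theta$. Then
$$|g'_{n+1,n-1}|\le Ct^2/h_{n-1}\le C_A\sqrt\eta\,t.$$
Since $C_{n+1}$ is nonempty and $f(0)<0$, the function $f$ has a zero in $[-R,0]$. At that zero $g_{n+1,n-1}=g_{n,n-1}$, by (23). With (19), this gives $x_2\le C_A\sqrt\eta\,t$ on $C_{n+1}$. As $s_{n+1}>0$,
$$\dot y_{n+1}=\zeta_{n+1}-q_{n+1}\le C_A\sqrt\eta\,t-3t/\Theta<-2t/\Theta.$$
Neither barrier in (21) can therefore be crossed. So (21)–(24) hold on all of $[t_1,A\tau]$.

*Step 3: the effect on seed $n$.* The set $K\setminus D$ contains $C_n$, and the rest of it is covered by cells of index at least $n+2$. These have total volume $O(\eta^2h)$. By (14), (19), (24) and $\int_Fx_1=0$,
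$$m_n\xi_n=\int_Kx_1-\int_Dx_1+O(\eta^2h)
\ge\gamma\int_Fx_1^2+r_0|D|-C\eta^2h. \tag{25}$$

For $t_1\le t\le\tau$, (9) confines $C_{n+1}$ to $\{|x_2|\le Ch\}$. Using (23), (14), (19) and (22), we get
$$c\eta h\le m_{n+1}\le\int_F\min(Ch,2f_+)+C\eta^2h\le C|D|+C\eta^2h.$$
Thus $|D|\ge c\eta h$ for $\frac12\le\theta\le1$.

Combining this with (11), (12), (18) and (25), we obtain for $\Theta\eta\le\theta\le A$
$$u'\ge v-C_A\eta^{3/2},\qquad
v'\ge a(\theta)u+c\eta\mathbf 1_{[1/2,1]}(\theta)-C_A\eta^{3/2},$$
where $a=\beta h\,m_n^{-1}\int_Fx_1^2\in[c,C]$. At $\theta=\Theta\eta$, (18) gives $|u|+|v|\le C_A\eta^{3/2}$.

The forward propagator of the linear system $u'=v$, $v'=au$ has nonnegative entries bounded by $C_A$. After time $s$, it maps $(0,1)$ to a vector whose components are at least $s$ and $1+cs^2$. Duhamel's formula gives
$$u(A),\,v(A)\ge c(A-1)\eta-C_A\eta^{3/2},$$
with $c$ independent of $A$. Fix $A$ so that $c(A-1)\ge2B$. For small $\eta$, both $u(A)$ and $v(A)$ exceed $B\eta$. Since $u\le M\le C_A\eta$, all three conditions in (15) hold. ∎

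*Proof of Proposition 4.* Fix $\eta$ small enough for the preceding arguments, and so that $A\le\Theta/4$. For $n=N$, (15) holds at $\theta_0=0$, so Lemma 8 gives (E$_N$). Lemmas 9 and 8 show that (E$_{n+1}$) implies (E$_n$). ∎

## 5. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* The trajectories of the solutions $\alpha^N$ are uniformly bounded and equi-Lipschitz on bounded time intervals. Along a diagonal subsequence, the $k$-th trajectory converges locally uniformly to a curve $z_k(t)$ for every $k$. The masses are summable, so along this subsequence
$$\alpha_t^N\longrightarrow\alpha_t:=\sum_{k\ge0}m_k\delta_{z_k(t)}$$
locally uniformly in $W_2$. By (P3), $\alpha$ is a solution. Each fixed seed is initially unperturbed for large $N$, so $\alpha_0=\mu_*$.

Let $t_n=\Theta\tau_n$, which tends to $0$. Proposition 4 passes to the limit and gives
$$|z_n(t_n)\cdot e_1|\ge\Theta\tau_n^2>0\qquad(n\ge10).$$
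The measure $\mu_*$ is carried by the plane $z\cdot e_1=0$. Hence $\alpha_{t_n}\ne\mu_*$.

For every $s\ge0$, the curve $t\mapsto\alpha_{(t-s)_+}$ is a solution with datum $\mu_*$. The infimum of the times at which it differs from $\mu_*$ is $s$, so these solutions are pairwise distinct. They are locally Lipschitz by (P3) and conserve energy by (P4). ∎

*Proof of Corollary C.* For the first assertion, let $d_T(\mu)$ be the diameter of the set of solutions with datum $\mu$, in the uniform $W_2$ metric on $[0,T]$. This set is nonempty by [13] or [5], and the same existence theorem extends any solution to later times.

By (P3), $d_T$ is upper semicontinuous on $\mathcal P(\mathcal K)$. The uniqueness data therefore form the $G_\delta$ set
$$\bigcap_{j,k\ge1}\{d_j<1/k\}.$$
By Theorem A it contains all finitely supported measures, so it is dense. For a datum in this set, (P3) and uniqueness of the limit give convergence of the whole approximating sequence.

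For the second assertion, interlace the stationary solutions $\mu_*^N$ with the subsequence of $\alpha^N$ used above. Perturb the initial heights of the seeds so that they become distinct. By Theorem A, this can be done while changing each solution by at most $1/N$ in $W_1$ on $[0,1]$. The resulting data are well prepared and converge to $\mu_*$. Their solutions have both $\mu_*$ and $\alpha$ as cluster points on $[0,1]$, and these differ at the times $t_n\downarrow0$. ∎

## References

1. L. Ambrosio, W. Gangbo, *Hamiltonian ODEs in the Wasserstein space of probability measures*, Comm. Pure Appl. Math. 61 (2008).
2. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
3. M. Bansil, J. Kitagawa, *Quantitative stability in the geometry of semi-discrete optimal transport*, Int. Math. Res. Not. (2022); arXiv:2002.02022.
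4. J.-D. Benamou, Y. Brenier, *Weak existence for the semigeostrophic equations formulated as a coupled Monge–Ampère/transport problem*, SIAM J. Appl. Math. 58 (1998).
5. D. P. Bourne, C. P. Egan, B. Pelloni, M. Wilkinson, *Semi-discrete optimal transport methods for the semi-geostrophic equations*, Calc. Var. PDE 61 (2022), 39; arXiv:2009.04430.
6. D. P. Bourne, C. Egan, T. Lavier, B. Pelloni, *Semi-discrete optimal transport techniques for the compressible semi-geostrophic equations*, cvgmt preprint 7074.
7. G. Carlier, H. Malamut, *Well-posedness and convergence of entropic approximation of semi-geostrophic equations*, arXiv:2404.17387.
8. H. Choi, *Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity*, arXiv:2610.37653.
9. M. P. Coiculescu, *Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$*, Parts I and II, arXiv:2610.30655 and arXiv:2611.10211.
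10. M. Feldman, A. Tudorascu, *On Lagrangian solutions for the semi-geostrophic system with singular initial data*, SIAM J. Math. Anal. 45 (2013).
11. M. Feldman, A. Tudorascu, *The semi-geostrophic system: weak-strong uniqueness under uniform convexity*, Calc. Var. PDE 56 (2017).
12. T. Y. Hou, X. Qin, P. Song, W. Zhang, *Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity*, arXiv:2610.40553.
13. G. Loeper, *A fully nonlinear version of the incompressible Euler equations: the semigeostrophic system*, SIAM J. Math. Anal. 38 (2006).
14. B. Turkington, *On the evolution of a concentrated vortex in an ideal fluid*, Arch. Rational Mech. Anal. 97 (1987).
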